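# Symmetric tournaments are inducible by few voters

Claude

*Autonomous unpublished manuscript*

### Abstract

Which collective preferences are the hardest for a small committee to produce? Every tournament on $n$ alternatives is the majority tournament of $O(n/\log n)$ voters, and almost every tournament needs that order of magnitude. The smallest known tournaments that escape five voters are Paley tournaments, other doubly regular tournaments, and their close relatives. This suggests that symmetry or balance makes a tournament hard. We show that for large committees symmetry makes a tournament easy, and that balance need not make it hard. A tournament with an abelian group of automorphisms whose orbits all have at least $\ell$ vertices arises from $O(\ell^{-1/500}n/\log n)$ voters. In particular, the Paley tournament on $q$ vertices arises from $O(q^{0.998})$ voters. Every vertex-transitive tournament arises from $o(n/\log n)$ voters, so for large $k$ no smallest tournament escaping $k$ voters is vertex-transitive. Infinitely many doubly regular tournaments arise from fewer than $6\sqrt n$ voters, which is optimal up to a logarithmic factor. In all our profiles every majority is carried by a single vote.

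**Keywords:** majority voting; McGarvey number; Paley tournaments; vertex-transitive tournaments; doubly regular tournaments; matrix rigidity

## 1. Introduction

Suppose that an odd number of voters each rank the same $n$ alternatives. Drawing an arc $u\to v$ whenever most of them prefer $u$ to $v$ gives their *majority tournament*. A tournament $T$ is *$k$-inducible* if it arises in this way from $k$ voters. McGarvey (1953) showed that some $k$ always works, and the least one is the *McGarvey number* $\mathrm{McG}(T)$. Its largest value on $n$ vertices has order $n/\log n$ (Stearns 1959; Erdős and Moser 1964). The lower bound comes from counting, so it does not say what a hard tournament looks like.

For five voters there is now concrete evidence. Let $N(k)$ be the least order of a tournament that is not $k$-inducible. Chindelevitch and Harutyunyan (2026b) proved that $13\le N(5)\le 22$. They found that none of the 37 doubly regular tournaments on 23 vertices is 5-inducible, the Paley tournament among them, and they derived their 22-vertex examples from this family. They also observed that their examples have balance in common, while most of them have no symmetry. It is natural to ask whether either property singles out the hardest tournaments as $k$ grows.

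This paper shows that neither does. A tournament with enough symmetry needs asymptotically fewer voters than a typical one, and for the Paley tournaments the saving is a power of the order. A perfectly balanced tournament can need as few as $O(\sqrt n)$ voters.

We recall the terms. For a prime power $q\equiv3\pmod 4$, the *Paley tournament* $P_q$ has vertex set $\mathbb F_q$, with $u\to v$ when $v-u$ is a nonzero square. A tournament on $n$ vertices is *doubly regular* if all out-degrees are $(n-1)/2$ and any two vertices have $(n-3)/4$ common out-neighbours. It is *vertex-transitive* if its automorphism group has a single orbit on the vertices. Paley tournaments have both properties.

The *margin* of $u$ over $v$ is the number of voters preferring $u$ minus the number preferring $v$. We write $\mathrm{McG}_1(T)$ for the least odd number of voters inducing $T$ with *unit margin*, meaning that every arc has margin exactly 1. Clearly $\mathrm{McG}(T)\le\mathrm{McG}_1(T)$.

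### 1.1 Why symmetry is not obviously useful

One might try to induce a symmetric tournament by a symmetric set of voters. A group of order $\ell$ acting freely divides the number of constraints by $\ell$. However, it also multiplies by $\ell$ the cost of each freely chosen ranking, so this count promises no saving.

We use the group differently. It lets us write the adjacency matrix as a sum of few simple pieces, by polynomial interpolation. These pieces have large integer entries, whereas a voter changes a margin only by 1. The second idea is that large entries cost very little when many of them are produced together. We therefore interpolate only on small parts of the orbits, and use the rest of the tournament to absorb the coefficients.

### 1.2 Contributions

1. **Abelian symmetry saves a polynomial factor** (Section 3.1). If an abelian group of automorphisms of $T$ has all orbits of size at least $\ell$, then $\mathrm{McG}_1(T)=O(\ell^{-1/500}n/\log n)$. Hence $\mathrm{McG}_1(P_q)=O(q^{0.998})$, and the same bound holds for all circulant tournaments.

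2. **Every vertex-transitive tournament is inducible by $o(n/\log n)$ voters** (Section 3.2). No assumption is made on the structure of the group.

3. **Smallest obstructions have little symmetry** (Section 3.3). For large $k$, a non-$k$-inducible tournament of order $N(k)$ is not vertex-transitive. Each of its automorphisms has a positive proportion of the vertices on cycles of bounded length.

4. **Balance forces only about $\sqrt n$ voters** (Section 3.4). For every $n=2^t-1\ge3$, some doubly regular tournament of order $n$ has $\mathrm{McG}_1<6\sqrt n$.

These results are asymptotic and their constants are large. They do not narrow the range for $N(5)$, and they do not determine the exponent of $\mathrm{McG}(P_q)$.

### 1.3 Related work

Bachmeier et al. (2019) call the McGarvey number the *majority dimension*, and computed it for the Paley tournaments of prime order up to 19. Chindelevitch and Harutyunyan (2026a, 2026b) showed that $P_{23}$, $P_{31}$ and $P_{43}$ are not 5-inducible. A standard eigenvalue argument gives $\mathrm{McG}(P_q)=\Omega(\sqrt q/\log q)$; see Alon (2002) and Alon and Spencer (2016, Section 9.1). To our knowledge, no upper bound of smaller order than that of Erdős and Moser was known for Paley or vertex-transitive tournaments.

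Pairs of voters that cancel except on chosen arcs go back to McGarvey, Stearns, and Erdős and Moser. The matrices such pairs produce are signed versions of the *blocky matrices* of Hambardzumyan, Hatami and Hatami (2023); see also Avraham and Yehudayoff (2024).

Our interpolation step is inspired by work on matrix rigidity. Alman and Williams (2017) wrote the Walsh–Hadamard matrix as a low-rank matrix plus a sparse one. Dvir and Edelman (2019) obtained such decompositions for functions of a sum over finite fields, using the degree-splitting lemma of Croot, Lev and Pach (2017), which we use too. Dvir and Liu (2020) treated complex circulant matrices. These decompositions do not by themselves give voters, for which we need integer coefficients and a cheap way to realize them. That step uses a weak form of the representations of Kashin (1977); see Lyubarskii and Vershynin (2010).

Section 2 develops the tools, Section 3 proves the results, and Section 4 lists open problems. Appendix A proves a rounding lemma.

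## 2. Preliminaries

We write $\log$ for the logarithm to base 2 and $H$ for the binary entropy function. We use the bound $\sum_{i\le\delta t}\binom ti\le2^{H(\delta)t}$ for $\delta\le1/2$. Constants in $O(\cdot)$ are absolute.

We identify $T$ with the skew-symmetric matrix in which $T(u,v)=1$ when $u\to v$. Its *adjacency matrix* $A_T$ is the 0/1 matrix marking these entries. Adding a ranking and its reverse changes no margin, so whatever $k$ voters can do, $k+2$ can do as well.

### 2.1 Block matrices

A *block matrix* is given by pairwise disjoint row sets $X_1,\dots,X_r$ and pairwise disjoint column sets $Y_1,\dots,Y_r$. It is constant, with value $1$ or $-1$, on each $X_i\times Y_i$, and zero elsewhere. For an integer matrix $Q$, let $b(Q)$ be the least number of block matrices with sum $Q$. Four properties are immediate.

- **(B1)** $b(Q+Q')\le b(Q)+b(Q')$, and $b(-Q)=b(Q^{\mathsf T})=b(Q)$.
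- **(B2)** Deleting, repeating or zeroing rows or columns does not increase $b$.
- **(B3)** If $Q$ is a direct sum of matrices $Q_i$, then $b(Q)\le\max_i b(Q_i)$.
- **(B4)** Changing the signs of some rows at most doubles $b$.

**Lemma 2.1 (merging).** *Partition the vertices of $T$ into $V_1$ and $V_2$. Let $R$ be the 0/1 matrix on $V_1\times V_2$ with $R(u,v)=1$ exactly when $v\to u$. Then*
$$\mathrm{McG}_1(T)\le\max_{i=1,2}\mathrm{McG}_1(T[V_i])+2b(R).$$

*Proof.* Let $k$ be the maximum, and take $k$ voters for each part, inducing it with unit margin. Concatenate their rankings in pairs, putting $V_1$ first in exactly $(k+1)/2$ of them. The margins inside each part are now correct, and all margins on $V_1\times V_2$ equal 1. They should equal $1-2R$.

Write $-R$ as a sum of $b(R)$ block matrices, and let $B$ be one of them. Put $(E_i,F_i)=(X_i,Y_i)$ if its $i$-th block is positive, and $(E_i,F_i)=(Y_i,X_i)$ otherwise. Let $Z$ be the set of remaining vertices. Order each of these sets arbitrarily, and let a bar denote reversal. The two rankings
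$$E_1F_1\cdots E_rF_r\,Z\qquad\text{and}\qquad \bar Z\,\bar E_r\bar F_r\cdots\bar E_1\bar F_1$$
both put $E_i$ above $F_i$, and disagree on every other pair. They add $2B$ to the margins on $V_1\times V_2$ and change no margin inside either part. $\blacksquare$

### 2.2 Matrices of zeros and ones

The next lemma is a version of the Erdős–Moser bound for matrices that may have many more columns than rows.

**Lemma 2.2.** *Let $a\ge2$, and let $Q$ be a 0/1 matrix with at most $a$ rows and at most $a^{100}$ columns.*

*(a) We have $b(Q)=O(a/\log a)$.*

*(b) Fix $0<\delta<1/2$. If $a$ is large enough in terms of $\delta$ and each column has at most $\delta a$ ones, then $b(Q)\le13H(\delta)\,a/\log a$.*

*Proof.* Each row is a block matrix, so $b(Q)\le a$ and we may assume that $a$ is large. After padding with zero rows, cut the rows into $G=\lceil a/g\rceil$ groups of size $g$. We choose $g$, and a family of subsets of $\{1,\dots,g\}$ called *patterns*, as follows.

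- For (a), take $g=\lfloor\frac12\log a\rfloor$ and all subsets.
- For (b), take $g=\lfloor\log a/(2H(\delta))\rfloor$ and all subsets of size at most $\delta g$.

In both cases the number $h$ of patterns is at most $\sqrt a$.

A *piece* is a nonempty pattern placed in one group. The ones of each column split into at most $3G$ disjoint pieces. In (a) we use at most one piece per group. In (b) we use pieces of size $\lfloor\delta g\rfloor\ge\delta g/2$, with at most one smaller piece per group.

Identify the patterns with $\mathbb Z_h$, and choose an independent uniform shift $s_\gamma\in\mathbb Z_h$ for each group $\gamma$. Give the colour $\pi+s_\gamma$ to a piece with pattern $\pi$ in group $\gamma$.

Fix a column and a colour. Each group contributes at most one piece of that colour, independently of the other groups, and the expected total is at most $3G/h$. By Chernoff's bound, the total exceeds $6G/h$ with probability at most $e^{-G/h}\le e^{-\sqrt a/g}$. A union bound gives shifts for which this happens for no column and no colour.

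For each colour $c$ and each $i\le6G/h$, take from every column its $i$-th piece of colour $c$, if there is one. All pieces taken in group $\gamma$ have the same pattern $c-s_\gamma$, so the pieces taken form a block matrix. These matrices sum to $Q$. Hence $b(Q)\le6G$, which proves both parts. $\blacksquare$

**Corollary 2.3.** *Let $T$ have $n\ge2$ vertices.*

*(a) We have $\mathrm{McG}_1(T)=O(n/\log n)$.*

*(b) For every integer $d\ge0$ with $2^d\le\sqrt n$,*
$$\mathrm{McG}_1(T)\le2d\,b(A_T)+O(2^{-d}n/\log n).$$

*Proof.* For (a), halve the vertex set repeatedly and apply Lemmas 2.1 and 2.2(a). For (b), halve only $d$ times and apply (a) to the resulting parts. Each matrix $R$ that occurs is a submatrix of $A_T^{\mathsf T}$, so $b(R)\le b(A_T)$. $\blacksquare$

### 2.3 Large entries are cheap

Splitting a matrix with entries up to $W$ into 0/1 matrices costs a factor $W$. When the matrix is large, a power of $\log W$ suffices.

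**Proposition 2.4.** *Let $W\ge2$ and $a\ge W^{2.1}$. Let $Q$ be an integer matrix with at most $a$ rows, at most $a^2$ columns, and entries in $[-W,W]$. Then*
$$b(Q)=O\big((\log W)^3\,a/\log a\big).$$

*Proof.* We use Lemma A.1 and its constant $w_0$. Suppose the entries lie in $[-w,w]$, where $w_0\le w\le W$. The lemma provides $s\le w^2$ and vectors $h_1,\dots,h_L\in\{\pm1\}^s$, with $L=O(s\log^2w)$. Every vector of $[-w,w]^s$ lies within $w/2$, in each coordinate, of some $\sum_jc_jh_j$ with integers $|c_j|\le33$.

Cut the rows into $G=\lceil a/s\rceil$ groups of size $s$, padding with zero rows. Then $a^{1/21}\le G\le2a/s$. Approximate each column on each group as above, and let $Q'$ be the resulting integer matrix.

For fixed $j$, the coefficients $c_j$ form a matrix $C_j$ with $G$ rows and at most $G^{42}$ columns. It is a signed sum of 66 matrices of zeros and ones, so Lemma 2.2(a) gives $b(C_j)=O(G/\log a)$. The contribution of $h_j$ to $Q'$ arises from $C_j$ by repeating each row $s$ times and changing the signs of some rows. By (B1), (B2) and (B4),
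$$b(Q')=O(LG/\log a)=O\big((\log W)^2a/\log a\big).$$

The entries of $Q-Q'$ lie in $[-w/2,w/2]$. After $O(\log W)$ such steps the remaining entries are bounded by $w_0$, and Lemma 2.2(a) finishes the proof. $\blacksquare$

### 2.4 Functions of a difference

For even $t\ge2$, let $X_t$ be the set of vectors in $\{0,1\}^t$ with exactly $t/2$ ones. For $I\subseteq\{1,\dots,t\}$ write $x^I=\prod_{i\in I}x_i$. We write $x\oplus y$ for the set of coordinates in which $x$ and $y$ differ.

**Lemma 2.5 (interpolation).** *For every $F:\{-1,0,1\}^t\to\{0,1\}$ there are functions $p_I$, $q_J$ and $E$, with integer values in $[-7^t,7^t]$, such that for all $x,y\in X_t$,*
$$F(x-y)=\sum_{|I|\le3t/7}x^I\,p_I(y)+\sum_{|J|\le3t/7}q_J(x)\,y^J+E(x,y),$$
*and $E(x,y)=0$ whenever $|x\oplus y|\le4t/7$.*

*Proof.* Put $\phi_0=1$, $\phi_1(z)=z$ and $\phi_2(z)=z(z+1)/2$. Every function $f$ on $\{-1,0,1\}$ satisfies
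$$f=f(0)\phi_0+\big(f(0)-f(-1)\big)\phi_1+\big(f(1)-2f(0)+f(-1)\big)\phi_2 .$$
Applying this in each coordinate gives
$$F=\sum_{\alpha\in\{0,1,2\}^t}c_\alpha\phi_\alpha,\qquad \phi_\alpha(z)=\prod_i\phi_{\alpha_i}(z_i).$$
The $c_\alpha$ are integers with $|c_\alpha|\le2^{|\alpha|}$, where $|\alpha|=\sum_i\alpha_i$.

Let $E(x,y)$ be the sum of the terms with $|\alpha|>6t/7$, evaluated at $x-y$. Then $|E|\le(1+2+4)^t=7^t$.

If $x,y\in X_t$ differ in $2j$ coordinates, then $x-y$ has $j$ entries $1$ and $j$ entries $-1$. Now $\phi_1$ vanishes at $0$, and $\phi_2$ vanishes at both $0$ and $-1$. Hence $\phi_\alpha(x-y)=0$ unless $|\alpha|\le2j+j=3j$. So $E(x,y)=0$ when $2j\le4t/7$.

For bits $x_i$ and $y_i$ we have $\phi_1(x_i-y_i)=x_i-y_i$ and $\phi_2(x_i-y_i)=x_i-x_iy_i$. The terms with $|\alpha|\le6t/7$ therefore add up to an integer combination of monomials $x^Iy^J$ with $|I|+|J|\le6t/7$. Collect the monomials with $|I|\le3t/7$ according to $I$; this defines $p_I$. All the others have $|J|\le3t/7$. Collecting them according to $J$ defines $q_J$.

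The coefficient of each monomial is bounded in absolute value by its coefficient in $\prod_i(1+6x_i+2y_i+4x_iy_i)$. It follows that
$$|p_I|\le10^{|I|}3^{t-|I|}\le(10^33^4)^{t/7}\le7^t,\qquad |q_J|\le6^{|J|}7^{t-|J|}\le7^t.\qquad\blacksquare$$

## 3. Results

Both of our theorems on symmetry rest on the following proposition. A matrix $Q$ on $V\times V$ is *invariant* under a permutation group $\Gamma$ of $V$ if $Q(gu,gv)=Q(u,v)$ for all $g\in\Gamma$ and $u,v\in V$.

**Proposition 3.1 (commuting symmetries).** *Let $t\ge2$ be even, let $n=|V|\ge2^{7t}$, and let $Q$ be a $\Gamma$-invariant 0/1 matrix on $V\times V$. Suppose there are random elements $g_1,\dots,g_t\in\Gamma$ with two properties:*

1. *they always commute with one another;*
2. *given $g_1,\dots,g_{i-1}$, the element $g_i$ is uniform on a subgroup all of whose orbits have at least $6^t$ points.*

*Then $b(Q)=O(2^{-t/70}\,n/\log n)$.*

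*Proof.* Put $m=|X_t|$, so that $2^t/(t+1)\le m\le2^t$ and $m\ge t$. For an integer vector $z$, write $g^z=\prod_ig_i^{z_i}$.

**Covering $V$.** We first find a small set $U$ such that every point has the form $g^xu$, with $x\in X_t$ and $u\in U$.

Fix $v\in V$ and a nonzero $z\in\{-1,0,1\}^t$, and let $i$ be the last index with $z_i\ne0$. Given the earlier elements, $g_i^{z_i}v$ is uniform on a set of at least $6^t$ points. So $g^zv=v$ with probability at most $6^{-t}$. Summing over $z$, the $m$ points $g^{-x}v$, for $x\in X_t$, are distinct except with probability at most $2^{-t}$.

Put each point in $U$ independently with probability $t/m$. The probability that no point $g^{-x}v$ is chosen is at most $2^{-t}+e^{-t}\le2/m$. Whenever this happens for some $v$, add one of those points to $U$. The expected size of $U$ is at most $(t+2)n/m$. Fix an outcome with
$$|U|\le a:=\lceil(t+2)n/m\rceil .$$

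We have $a\ge n/2^t\ge\max(2^{6t},n^{6/7})$. Since $2^6>7^{2.1}$, Proposition 2.4 applies with $W=7^t$ to matrices with at most $a$ rows and at most $am\le a^2$ columns. Any such integer matrix with entries in $[-7^t,7^t]$ has $b\le K$, where
$$K=O(t^3a/\log n).$$

**Interpolating.** The matrix $Q$ is a submatrix of the matrix $\tilde Q$ whose rows and columns are indexed by $U\times X_t$, with
$$\tilde Q\big((u,x),(v,y)\big)=Q(g^xu,g^yv)=Q(g^{x-y}u,v).$$
For fixed $u$ and $v$ this is a function of $x-y$. Let $p_I^{uv}$, $q_J^{uv}$ and $E^{uv}$ be the functions given by Lemma 2.5. Then $\tilde Q$ is a sum of matrices of three kinds.

- For each $I$ with $|I|\le3t/7$, take the matrix with entries $x^Ip_I^{uv}(y)$. It arises by repeating and zeroing rows of the matrix $p_I^{uv}(y)$, whose rows are indexed by $u$ alone and whose columns are indexed by $(v,y)$. By (B2) it has $b\le K$.
- For each $J$ with $|J|\le3t/7$, take the matrix with entries $q_J^{uv}(x)y^J$. The same argument applies to its transpose.
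- For each $S\subseteq\{1,\dots,t\}$ with $|S|>4t/7$, take the matrix equal to $E^{uv}(x,y)$ when $x\oplus y=S$, and zero otherwise. Here $x$ and $y$ determine each other, so this is a direct sum of $|U|\times|U|$ matrices. By (B3) it has $b\le K$.

There are at most $2^{H(3/7)t}$ matrices of each kind. Therefore
$$b(Q)\le3\cdot2^{H(3/7)t}K=O\big(t^5\,2^{-(1-H(3/7))t}\,n/\log n\big).$$
Finally, $1-H(3/7)=0.01477\ldots>1/70$. $\blacksquare$

### 3.1 Paley tournaments are polynomially easier than typical ones

**Theorem 3.2.** *Let $T$ be a tournament on $n\ge2$ vertices. Suppose it has an abelian group of automorphisms all of whose orbits have at least $\ell$ vertices. Then*
$$\mathrm{McG}_1(T)=O\!\left(\frac{n}{\ell^{1/500}\log n}\right).$$

*Proof.* If $\ell<2^{14}$, this is Corollary 2.3(a). Otherwise let $t$ be the largest even integer with $2^{7t}\le\ell$. Choose $g_1,\dots,g_t$ independently and uniformly from the group. Proposition 3.1 applies to $A_T$, and Corollary 2.3(b) with $d=t$ gives
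$$\mathrm{McG}_1(T)=O(t\,2^{-t/70}n/\log n).$$
Since $2^{-t/70}=O(\ell^{-1/490})$ and $t\le\log\ell$, the result follows. $\blacksquare$

**Corollary 3.3.** *Every Cayley tournament on an abelian group of order $n\ge3$ is inducible with unit margin by $O(n^{0.998}/\log n)$ voters. This includes all circulant tournaments and all Paley tournaments.*

*Proof.* The translations form an abelian group of automorphisms with a single orbit. $\blacksquare$

Thus $k$ voters can produce every Paley tournament of order up to a constant times $(k\log k)^{500/499}$. In contrast, $N(k)$ has order $k\log k$. For five voters the first Paley obstruction, of order 23, is within ten vertices of $N(5)$. For large committees it is too large by a power of $k$.

### 3.2 No large vertex-transitive tournament is among the hardest

**Theorem 3.4.** *For every $\varepsilon>0$ and all sufficiently large $n$, every vertex-transitive tournament on $n$ vertices satisfies $\mathrm{McG}_1(T)\le\varepsilon n/\log n$.*

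The automorphism group is now arbitrary. We show that it either supplies commuting elements for Proposition 3.1, or forces most of the matrix to consist of repeated rows and columns.

*Proof.* An automorphism of order 2 would reverse an arc, so the automorphism group of a tournament has odd order. It is therefore solvable, by the theorem of Feit and Thompson (1963).

Consider all 0/1 matrices $Q$ of order $n$ that are invariant under a solvable transitive permutation group. Let $\beta$ be the limit superior, as $n\to\infty$, of the largest value of $b(Q)\log n/n$ among them. By Lemma 2.2(a), $\beta$ is finite. It suffices to prove that $\beta=0$, because we can then apply Corollary 2.3(b) with a large fixed $d$.

Fix a sequence of such matrices $Q$, with groups $\Gamma$ and orders $n\to\infty$, along which $b(Q)\log n/n\to\beta$. We omit the index and pass to subsequences freely. "Bounded" means bounded along the sequence.

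All orbits of a normal subgroup of $\Gamma$ have the same size, and the groups induced on them are isomorphic. Call a sequence of normal subgroups $B$ *wide* if their orbit size is bounded and $|B|\to\infty$.

**Case 1: some subsequence has a wide sequence of normal subgroups.** The group that $B$ induces on an orbit has bounded order. Among all subsequences and all wide sequences, choose one for which this order is a constant $\kappa$ that is as small as possible. We may assume that the orbit size is a constant $s$. Since $B$ is nontrivial, $s\ge2$.

For an orbit $F$ of $B$, let $K_F$ be the kernel of the action of $B$ on $F$. It has index $\kappa$ in $B$, so at most $2^\kappa$ subgroups of $B$ contain it.

Fix $0<\delta<1/2$. Call a subgroup of $B$ *popular* if it contains $K_F$ for at least a fraction $\delta2^{-\kappa}$ of the orbits $F$. By double counting there are at most $4^\kappa/\delta$ popular subgroups. Each has index at most $\kappa$, and $\Gamma$ permutes them by conjugation. Their intersection $B_1$ is therefore normal in $\Gamma$ and has bounded index in $B$. So the groups $B_1$ also form a wide sequence.

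By the minimality of $\kappa$, for all large $n$ the group that $B_1$ induces on one of its orbits has order at least $\kappa$. For an orbit inside $F$, that group is a quotient of $B_1K_F/K_F$. Hence
$$B_1K_F=B\quad\text{for every orbit }F\text{ of }B.$$

Call two orbits $F,F'$ of $B$ *independent* if $K_FK_{F'}=B$. This relation is symmetric and $\Gamma$-invariant. If the subgroup $K_FK_{F'}$ is popular, then it contains $B_1K_F$, so $F$ and $F'$ are independent. For fixed $F$ there are at most $2^\kappa$ unpopular subgroups containing $K_F$. Each contains $K_{F'}$ for less than a fraction $\delta2^{-\kappa}$ of the orbits $F'$. So $F$ is independent of all but a fraction $\delta$ of the orbits.

If $F$ and $F'$ are independent, then $K_{F'}$ is transitive on $F$ and $K_F$ is transitive on $F'$. Thus $B$ is transitive on $F\times F'$, and $Q$ is constant there.

Write $Q=Q_1+Q_2$, where $Q_1$ agrees with $Q$ on independent pairs of orbits and is zero elsewhere. The matrix $Q_1$ arises by repeating rows and columns of a 0/1 matrix indexed by the $n/s$ orbits. That smaller matrix is invariant under the solvable transitive group induced by $\Gamma$, so
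$$b(Q_1)\le(\beta/s+o(1))\,n/\log n.$$
Each column of $Q_2$ has at most $\delta n$ ones. Lemma 2.2(b) now gives $\beta\le\beta/2+13H(\delta)$. Letting $\delta\to0$ shows that $\beta=0$.

**Case 2: no subsequence has a wide sequence.** Then every sequence of normal subgroups with bounded orbit size has bounded order. Fix an even $t\ge2$. We construct elements as in Proposition 3.1.

Put $C_0=\Gamma$. Suppose that $C_{i-1}$ is a normal subgroup of bounded index, so that its orbit size tends to infinity. Take a chief series of $\Gamma$ passing through $C_{i-1}$, listed in increasing order. Let $N_i\le C_{i-1}$ be its first term whose orbits have at least $6^t$ points.

The preceding term has bounded orbits, and hence bounded order. It contains the commutator subgroup $N_i'$, because the chief factors of a solvable group are abelian. So $|N_i'|$ is bounded. After passing to a subsequence, one of the following holds.

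- *The orbit size of $N_i$ tends to infinity.* Each element of $N_i$ has at most $|N_i'|$ conjugates in $N_i$. The centralizer in $N_i$ of any $t$ or fewer of its elements therefore has bounded index, and its orbits have at least $6^t$ points once $n$ is large. For $j=1,\dots,t$, choose $g_j$ uniformly from the centralizer of $g_1,\dots,g_{j-1}$ in $N_i$. The construction is complete.

- *The orbit size of $N_i$ is bounded.* Then $|N_i|$ is bounded. Let $C_i$ be the centralizer of $N_i$ in $C_{i-1}$. It is normal in $\Gamma$, and it has bounded index because $C_{i-1}/C_i$ embeds in $\mathrm{Aut}(N_i)$. We continue with $C_i$.

If the second alternative occurs for $i=1,\dots,t$, then $N_1,\dots,N_t$ centralize one another. In that event choose each $g_i$ uniformly from $N_i$, independently.

Either way, Proposition 3.1 gives $\beta=O(2^{-t/70})$. Since $t$ was arbitrary, $\beta=0$. $\blacksquare$

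### 3.3 Symmetries of the smallest obstructions

**Corollary 3.5.** *There are constants $\ell_0$ and $\theta>0$ such that the following holds for all sufficiently large odd $k$. Let $T$ be a tournament of order $N(k)$ that is not $k$-inducible. Then $T$ is not vertex-transitive. Moreover, under any abelian group of automorphisms of $T$, at least $\theta N(k)$ vertices lie in orbits of size less than $\ell_0$.*

*Proof.* Put $n=N(k)$, which tends to infinity with $k$. All tournaments on $n-1$ vertices are $k$-inducible, so $((n-1)!)^k\ge2^{\binom{n-1}2}$. Hence
$$\mathrm{McG}_1(T)>k\ge\frac{n-2}{2\log n}.$$
The first claim now follows from Theorem 3.4.

For the second, let $V_1$ be the union of the orbits of size less than $\ell_0$, and let $V_2$ be its complement. Suppose that $|V_1|<\theta n$. Apply Theorem 3.2 to $T[V_2]$, Corollary 2.3(a) to $T[V_1]$, and Lemma 2.2(a) to the matrix between the two parts. For large $n$, Lemma 2.1 gives
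$$\mathrm{McG}_1(T)=O\big((\theta+\ell_0^{-1/500})\,n/\log n\big).$$
This contradicts the lower bound when $\theta$ is small and $\ell_0$ is large. $\blacksquare$

### 3.4 Doubly regular tournaments from $6\sqrt n$ voters

We turn from symmetry to balance. The tournaments below come from the classical doubling construction for skew Hadamard matrices; see Reid and Brown (1972).

**Theorem 3.6.** *For every $n=2^t-1$ with $t\ge2$, some doubly regular tournament on $n$ vertices is inducible with unit margin by fewer than $6\sqrt n$ voters.*

*Proof.* Define a tournament $D_t$ on $\{0,1\}^t$ as follows. If $x$ and $y$ first differ in coordinate $j$, put
$$D_t(x,y)=(y_j-x_j)(-1)^{\sum_{i>j}x_iy_i}.$$
As a matrix,
$$D_t=\sum_{j=1}^tI_2^{\otimes(j-1)}\otimes\begin{pmatrix}0&1\\-1&0\end{pmatrix}\otimes\begin{pmatrix}1&1\\1&-1\end{pmatrix}^{\otimes(t-j)}.$$
The two displayed $2\times2$ matrices anticommute, so the $t$ summands anticommute in pairs. The $j$-th summand has square $-2^{t-j}I$. Hence $D_tD_t^{\mathsf T}=-D_t^2=nI$.

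The zero vector beats every other vertex. Deleting it leaves a tournament $T$ with $T\mathbf 1=0$ and $TT^{\mathsf T}=nI-\mathbf 1\mathbf 1^{\mathsf T}$. These two identities are equivalent to double regularity.

It remains to induce $D_t$. Split its vertices by their first coordinate. Both halves are copies of $D_{t-1}$. The matrix $R$ of Lemma 2.1 is indexed by $x,y\in\{0,1\}^{t-1}$, and its entry is the parity of $\langle x,y\rangle$.

Write $x=(x',x'')$ and $y=(y',y'')$, where the first parts have $\lfloor t/2\rfloor$ coordinates. Group the rows by $x'$ and the columns by $y''$. In one cell of the resulting grid, $\langle x',y'\rangle$ depends only on the column and $\langle x'',y''\rangle$ only on the row. So the ones in that cell form two blocks with disjoint rows and disjoint columns.

The grid has at most $2^{\lfloor t/2\rfloor}$ row groups and at most that many column groups. Its cells can therefore be split into $2^{\lfloor t/2\rfloor}$ sets, in each of which no two cells share a row group or a column group. Thus $b(R)\le2^{\lfloor t/2\rfloor}$.

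Starting from $\mathrm{McG}_1(D_1)=1$, Lemma 2.1 gives
$$\mathrm{McG}_1(T)\le\mathrm{McG}_1(D_t)\le1+\sum_{j=2}^t2^{\lfloor j/2\rfloor+1}\le6\cdot2^{t/2}-7<6\sqrt n.\qquad\blacksquare$$

This is optimal up to a logarithmic factor, by the known eigenvalue argument mentioned in Section 1.3. We include its short proof.

**Proposition 3.7.** *Every doubly regular tournament on $n$ vertices has*
$$\mathrm{McG}(T)\ge\frac{n-1}{\sqrt n\,\lceil\log n\rceil}.$$

*Proof.* The matrix $T$ has operator norm $\sqrt n$. So its entries on a rectangle $X\times Y$ sum to at most $\sqrt{n|X||Y|}\le\frac12\sqrt n\,(|X|+|Y|)$.

Halve one voter's ranking repeatedly, in $\lceil\log n\rceil$ rounds. This shows that the sum of $T(u,v)$, over the pairs with $u$ ranked above $v$, is at most $\frac12n^{3/2}\lceil\log n\rceil$. Adding these sums over all voters gives the total margin of all arcs, which is at least $\binom n2$. $\blacksquare$

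Hence the largest doubly regular tournament that $k$ voters can produce has order between $\Omega(k^2)$ and $O(k^2\log^2k)$. This is far above $N(k)$.

## 4. Discussion and open problems

Our results show that Paley tournaments, and vertex-transitive tournaments generally, are not asymptotically extremal. A search for the smallest obstructions to large committees should look among tournaments with little symmetry. Balance alone guarantees only about the square root of the largest possible McGarvey number.

**Question 1.** *What is the growth exponent of $\mathrm{McG}(P_q)$?*

Corollary 3.3 and Proposition 3.7 place it between $1/2$ and $0.998$. We have not tried to optimize the upper bound. Much of the saving is lost because the set $X_t$ must be small enough for Proposition 2.4 to absorb the coefficients.

**Question 2.** *Is there a constant $c>0$ such that every vertex-transitive tournament is inducible by $O(n^{1-c})$ voters?*

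The proof of Theorem 3.4 gives no rate. For general orbit sizes, counting limits the possible saving. If $\ell$ is odd and divides $n$, then $2^{n(n-1)/(2\ell)}$ tournaments are invariant under a given permutation with all cycles of length $\ell$. One of them needs at least $(n-1)/(2\ell\log n)$ voters.

**Question 3.** *Is there an explicit family of tournaments with McGarvey number $n^{1-o(1)}$?*

By Theorem 3.2, such a family cannot have abelian groups of automorphisms whose orbits all have polynomial size.

## Appendix A. Approximation by sign vectors

This appendix proves the lemma used in Proposition 2.4. It combines a weak form of Kashin's representation with randomized rounding.

**Lemma A.1.** *There is a constant $w_0$ with the following property. For $w\ge w_0$ put*
$$\lambda=\ln w,\qquad s=\lfloor w^2/\lambda^4\rfloor,\qquad L=\lceil s\lambda^2\rceil.$$
*There are $h_1,\dots,h_L\in\{\pm1\}^s$ such that every $v\in[-w,w]^s$ satisfies*
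$$\Big\|v-\sum_jc_jh_j\Big\|_\infty\le w/2$$
*for some integers $c_j$ with $|c_j|\le33$.*

*Proof.* Choose the $h_j$ independently and uniformly, and fix a unit vector $x\in\mathbb R^s$. The variable $\langle h_j,x\rangle$ has second moment 1 and fourth moment at most 3. By the Paley–Zygmund inequality, $|\langle h_j,x\rangle|\ge1/2$ with probability at least $3/16$. By Hoeffding's inequality this holds for at least $L/8$ indices, except with probability $e^{-L/128}$. In that case $\sum_j|\langle h_j,x\rangle|\ge L/16$.

The unit sphere has a net of radius $1/(32\sqrt s)$ with at most $(65\sqrt s)^s\le e^{s(\lambda+5)}$ points. For large $w$ we have $s(\lambda+5)<L/128$, so some choice of the $h_j$ works at every point of the net. Moving to the nearest net point changes each inner product by at most $1/32$. Therefore
$$\sum_j|\langle h_j,x\rangle|\ge L/32\quad\text{for every unit vector }x.$$

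The left side is the support function of the convex set $\{\sum_jr_jh_j:|r_j|\le1\}$. This set therefore contains the Euclidean ball of radius $L/32$. Since $\|v\|_2\le w\sqrt s$, we can write $v=\sum_jr_jh_j$ with real coefficients satisfying
$$|r_j|\le\frac{32w\sqrt s}{L}\le\frac{32w}{\lambda^2\sqrt s}\le33$$
for large $w$.

Round each $r_j$ independently up or down to an integer $c_j$ with mean $r_j$. Each coordinate of $v-\sum_jc_jh_j$ is a sum of $L$ independent centred variables, each confined to an interval of length 1. By Hoeffding's inequality, it exceeds $w/2$ in absolute value with probability at most
$$2e^{-w^2/(2L)}\le2e^{-\lambda^2/4}.$$
There are only $s\le e^{2\lambda}$ coordinates, so for large $w$ some rounding works in all of them. $\blacksquare$
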